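\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\QQQ}{\mathsf{Q}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Coh}{\mathsf{CohRel}}
\newcommand{\Spin}{\mathsf{3Spin}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A simpler proof of the incompleteness of the\\
$3$-spin relations on $\Mbar_{2,14}$ in cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
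\maketitle

\begin{abstract}
Canning, Kong, Pandharipande, Petersen, Pixton, and Schmitt have found a
combination $\QQQ$ of codimension $9$ boundary strata of $\Mbar_{2,14}$ which
vanishes in cohomology but is not a $3$-spin relation. We give shorter proofs
of both statements.

To separate $\QQQ$ from the $3$-spin relations, we write down a linear
functional on the strata algebra. Its value on a stable graph is a sign times a
Feynman weight built from one solution of the equation $|\nabla f|^2=0$. The
functional replaces the detector cycle, the weight spectral sequences, and the
cohomology of local systems on $\mathcal{A}_2$ used for this step in the
original proof. All calculations are done by hand.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tautological relations}

The strata algebra $\St^*_{g,n}$ has a basis indexed by stable graphs decorated
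with $\kappa$ and $\psi$ classes. Let
\[
\Coh^*_{g,n}=\mathsf{Ker}\Big(\St^*_{g,n}\to\HH^{2*}(\Mbar_{g,n})\Big)
\]
be the ideal of relations in cohomology.\footnote{Cohomology has rational
coefficients. For a stable graph $\Gamma$ with gluing map $\xi_\Gamma$, we
write $[\Gamma]=\xi_{\Gamma*}(1)$, with no automorphism factor. Legs count as
half-edges.} Pixton \cite{Pix} defined an explicit ideal
$\Spin^*_{g,n}\subset\St^*_{g,n}$ and conjectured that it contains every
tautological relation in Chow. Its elements are known to vanish in cohomology
\cite{PPZ} and in Chow \cite{Janda}.

Canning, Kong, Pandharipande, Petersen, Pixton, and Schmitt \cite{CKPPPS}
recently proved that the inclusion
\[
\Spin^9_{2,14}\subset\Coh^9_{2,14}
\]
is strict.\footnote{Kong \cite{Kong} has since used their result to construct a
further relation on $\Mbar_{4,27}$. A counterexample to Pixton's conjecture in
genus $10^{60}$, based on different ideas, is claimed in \cite{OpenAI}.} Our
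purpose is to simplify the proof.

\subsection{The relation \texorpdfstring{$\QQQ$}{Q}}

Call the markings $1,\dots,7$ \emph{red} and the markings $8,\dots,14$
\emph{blue}. Let
\[
\AAA=\frac{1}{7!\cdot 7!}\sum_{\sigma\in\Sigma_7\times\Sigma_7}
\mathsf{sgn}(\sigma)\,\sigma
\]
be the projector which antisymmetrizes each color.

Let $a+b+c=9$ with $a,b,c\geq1$. Join two vertices $v$ and $w$ by three paths
with $a$, $b$, and $c$ edges, and give all eight vertices genus $0$. Distribute
the seven pairs of markings $\{i,i+7\}$ over the seven vertices other than $v$,
one pair to each. We obtain a stable graph $\Theta_{abc}$. The image of its
class under $\AAA$ does not depend on the distribution and is denoted by
$[\Theta_{abc}]$.

\begin{definition}[\cite{CKPPPS}]
$\QQQ=[\Theta_{135}]-[\Theta_{144}]-[\Theta_{225}]+2[\Theta_{234}]
-[\Theta_{333}]\in\St^9_{2,14}$.
\end{definition}

The main result of \cite{CKPPPS} consists of the following two statements,
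which carry the same numbers there.

\begin{thm}\label{thm:rel}
The class $\QQQ$ lies in $\Coh^9_{2,14}$.
\end{thm}

\begin{thm}\label{thm:not}
The class $\QQQ$ does not lie in $\Spin^9_{2,14}$.
\end{thm}

We prove both without using any result of \cite{CKPPPS}. Apart from the rules
for intersecting strata \cite[Appendix A]{GP}, we require three published
results.

\begin{enumerate}[(I)]
\item For $g\leq1$, the classes $[\Gamma]$ span $\HH^{2*}(\Mbar_{g,n})$. The
linear relations among them are spanned by insertions of the WDVV relations at
vertices of genus $0$ and of Getzler's relation \cite{Getzler} at vertices of
genus $1$. See \cite{Keel,KM} for $g=0$ and \cite{Pet1} for $g=1$.
\item For $n<20$, the map $\St^*_{2,n}\to\HH^{2*}(\Mbar_{2,n})$ is surjective
\cite{Pet2,PT}.
\item The inclusion $\Spin^*_{g,n}\subset\Coh^*_{g,n}$ holds \cite{PPZ}. We
need only $g\leq1$.
\end{enumerate}
To \emph{insert} a relation on $\Mbar_{g,4}$ at a vertex $u$, we choose four
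half-edges at $u$ to serve as the markings, replace $u$ by each graph of the
relation, and sum over all distributions of the other half-edges of $u$ among
the new vertices.

\subsection{Path of the proof of Theorem \ref{thm:rel}}

Here we keep the strategy and the bead relations of \cite[Section 2]{CKPPPS}:
by (II), it is enough to pair $\QQQ$ with decorated strata. The simplification
is to first move one blue leg from $w$ to $v$. Every vertex then has moduli
space $\Mbar_{0,4}$, and the pullback to $\Mbar_{1,16}$ is calculated in a few
lines. The remaining pairings vanish because the coefficients of $\QQQ$ sum to
zero. The argument is given in Section \ref{sec:rel}.

\subsection{Path of the proof of Theorem \ref{thm:not}}

The proof in \cite[Sections 3--5]{CKPPPS} has three steps. A detector cycle on
$\Mbar_{1,16}$ shows that $\QQQ$ is nonzero in the homology of the divisor
$\Delta_0$. The decomposition theorem, a spectral sequence of mixed Hodge
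structures, and the cohomology of local systems on $\mathcal A_2$ then show
that $\QQQ$ is nonzero in the homology of the whole boundary. Finally, the
interior $3$-spin relations are excluded by symmetry.

We do not study the homology of the boundary at all. Instead, we prove the
following result, which immediately implies Theorem \ref{thm:not}.

\begin{thm}\label{thm:phi}
There is an explicit linear functional $\Phi:\St^9_{2,14}\to\C$ satisfying
\[
\Phi(\Spin^9_{2,14})=0\qquad\text{and}\qquad
\Phi(\QQQ)=-\frac{7}{36}\cdot19^3\,.
\]
\end{thm}

In Section \ref{sec:phi}, we define $\Phi$ on undecorated strata and calculate
$\Phi(\QQQ)$. In Section \ref{sec:low}, we check the WDVV and Getzler
relations, so that $\Phi$ extends to $\St^9_{2,14}$ by (I). The $3$-spin
relations at a vertex of genus $2$ are treated in Section \ref{sec:spin}. Since
$\Phi$ kills forgetful pullbacks at such a vertex, a count of markings disposes
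of all of them. The count extends the one made for interior relations in
\cite[Lemma 5.1]{CKPPPS}. Result (II) plays no role in Theorem \ref{thm:phi}.

The translation of tautological relations into differential equations is
standard in Gromov--Witten theory \cite{DZ,Getzler,KM}. Our functional is
modelled on a genus $0$ potential $\theta_1\theta_2f$ with one odd variable for
each color, for which WDVV reduces to $|\nabla f|^2=0$. The model is only
motivation and will not be used in the proofs.

\section{Proof of Theorem \ref{thm:rel}}\label{sec:rel}

\subsection{Bead diagrams}

We calculate in the image of $\AAA$ on the cohomology of $\Mbar_{2,14}$ and of
$\Mbar_{1,14\cup\{\bullet,\star\}}$. A \emph{diagram} is a stable graph with
vertices of genus $0$ whose $14$ colored legs are listed in some order, but are
not numbered. To define its class, number the legs compatibly with the colors,
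apply $\AAA$, and multiply by the sign of the permutation taking the list to
$(1,8,2,9,\dots,7,14)$. The result is independent of the numbering and is
alternating in the order of the list. It vanishes if two legs of the same color
share a vertex.

A \emph{bead} is a vertex with exactly two uncolored half-edges. On the path
$i$, we write $\rho_i$ for a bead with a red leg, $\beta_i$ for a bead with a
blue leg, and $x_i$ for a bead with both (red listed first).

Adjacent beads can be interchanged without altering the class. For two beads
$x_i$, the interchange is an even permutation of the list. For two beads with
one leg each, it is the WDVV relation. For $\rho_i$ and $x_i$, we use the WDVV
relation $(h\rho\,|\,\beta h')=(h\beta\,|\,\rho h')$, where $h,h'$ are the
outer half-edges, $\rho$ is the leg of $\rho_i$, and $\beta$ is the blue leg of
$x_i$. The second red leg must avoid $\rho$, so each side has a single nonzero
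term. The case of $\beta_i$ and $x_i$ is the same.

We can therefore write diagrams as monomials in supercommuting variables, with
the legs listed in the order of the factors. The junction $v$ contributes one
of the factors $v,v^\rho,v^\beta,v^{\rho\beta}$, according to its colored legs,
and similarly for $w$. The parity of a variable is the parity of its number of
colored legs. Expanding the discriminant
$D=(x_1-x_2)^2(x_1-x_3)^2(x_2-x_3)^2$, we find
\[
6\QQQ=D\,v\,w^{\rho\beta}\,.
\]

Consider a junction with half-edges $h_1,h_2,h_3$ along the three paths and a
red leg $\rho$. By WDVV, the class $(\rho h_i\,|\,h_jh_k)$ is independent of
$i$. If the junction also carries a red leg, a blue leg, or both, the class is
respectively
\[
\rho_iv^\rho\,,\qquad \rho_iv^\beta+x_iv\,,\qquad
\rho_iv^{\rho\beta}-x_iv^\rho\,.
\]
Together with the first two cases for the opposite colors, we obtain
\begin{align}
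(\rho_i-\rho_j)v^\rho&=0=(\beta_i-\beta_j)v^\beta\,,\label{b1}\\
(x_i-x_j)v&=-(\rho_i-\rho_j)v^\beta=(\beta_i-\beta_j)v^\rho\,,\label{b2}\\
(x_i-x_j)v^\rho&=(\rho_i-\rho_j)v^{\rho\beta}\,.\label{b3}
\end{align}
These relations hold inside any diagram, and also at $w$. By \eqref{b2} and
\eqref{b3},
\[
(x_1-x_2)\,v\,w^{\rho\beta}=v^\beta(\rho_1-\rho_2)w^{\rho\beta}
=(x_1-x_2)\,v^\beta w^\rho\,.
\]
Hence, in cohomology,
\begin{equation}\label{newQ}
6\QQQ=D\,v^\beta w^\rho\,.
\end{equation}

\subsection{The nonseparating pullback}

\begin{prop}\label{prop:j}
For the gluing map $\iota:\Mbar_{1,14\cup\{\bullet,\star\}}\to\Mbar_{2,14}$, we
have $\iota^*\QQQ=0$ in cohomology.
\end{prop}

\begin{proof}
We use \eqref{newQ}. By \cite{GP}, the pullback of a diagram has two kinds of
terms. Either an edge is cut and weighted by $-\psi-\psi'$, or a vertex is
split and the new edge, which must be nonseparating, is cut. Each term breaks
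exactly one path. By symmetry, we need only show that the terms which break
path $1$, with $\bullet$ on the side of $v$, sum to zero. Denote the half of
the broken path attached to $v$ by $1'$ and the other half by $1''$.

We group these terms by the vertex which is split or carries $\psi$. The moduli
space of that vertex is $\Mbar_{0,4}$, so $\psi$ is the class of any boundary
point. The effect is to make one of the replacements
\[
v^\beta\mapsto(\beta_{1''}-\beta_{1'})v\,,\qquad
w^\rho\mapsto(\rho_{1'}-\rho_{1''})w\,,\qquad
x_1\mapsto-(\rho_{1'}-\rho_{1''})(\beta_{1'}-\beta_{1''})\,,
\]
while the other beads of path $1$ become $x_{1'}$ or $x_{1''}$. The
contribution of $x_1^ax_2^bx_3^c\,v^\beta w^\rho$ is thus $x_2^bx_3^c\,Z_a$,
where $Z_a$ is independent of $b,c$ and is a sum of multiples of
\[
v\,w^\rho\,,\qquad v^\beta w\,,\qquad
(\rho_{1'}-\rho_{1''})\,v^\beta w^\rho\,.
\]
By \eqref{b1} at $w$ and \eqref{b2} at $v$, the third expression equals
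$(\rho_{1'}-\rho_2)v^\beta w^\rho=(x_2-x_{1'})v\,w^\rho$, a multiple of the
first. The same relations give
\[
(x_2-x_3)\,v\,w^\rho=v^\beta(\rho_2-\rho_3)w^\rho=0\,,\qquad
(x_2-x_3)\,v^\beta w=v^\beta(\beta_2-\beta_3)w^\rho=0\,.
\]
So $(x_2-x_3)Z_a=0$. Since $x_2-x_3$ divides the coefficient of each $x_1^a$ in
$D$, the total contribution vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
By (II) and Poincar\'e duality, we must show $\int\QQQ\cdot\gamma=0$ for every
decorated stratum $\gamma$ of degree $8$. If the graph of $\gamma$ has a
nonseparating edge, Proposition \ref{prop:j} applies.

Suppose the graph of $\gamma$ is a tree. Fix the markings carried by $w$ and by
each of the six beads. The gluing maps of the five graphs $\Theta_{abc}$ then
have the common domain
\[
\Mbar_{0,3}\times(\Mbar_{0,4})^6\times\Mbar_{0,5}\,.
\]
A curve in such a stratum has a separating node only where the two markings of
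a vertex bubble off together. The pullback of $\gamma$ is therefore zero unless
every edge of the tree cuts off such a pair. In that case, it is the
intersection of the corresponding boundary divisors, with the $\kappa$ and
$\psi$ classes pulled back vertex by vertex. The answer does not depend on how
the eight vertices are glued, so it is independent of $(a,b,c)$. Since
$1-1-1+2-1=0$, the pairing vanishes.
\end{proof}

\section{Construction of \texorpdfstring{$\Phi$}{Phi}}\label{sec:phi}

\subsection{The function \texorpdfstring{$f$}{f}}

From now on, $x_1,x_2,x_3$ are ordinary variables. The ring
$\Q[x_1,x_2,x_3][[y_1,y_2,y_3]][s]$ has five commuting derivations
\[
\partial_i=\frac{\partial}{\partial y_i}\quad(i=1,2,3)\,,\qquad
\partial_s=\frac{\partial}{\partial s}\,,\qquad
\partial_t=-\sum_{i=1}^3x_i^2\frac{\partial}{\partial x_i}\,.
\]
Subscripts on $f$ will denote derivatives. A repeated Greek index is contracted
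by the rule
\[
X_\mu Y_\mu=X_1Y_1+X_2Y_2+X_3Y_3+X_sY_t+X_tY_s\,.
\]

Let $p_1,p_2,p_3$ be the power series in $y$ without constant term determined
recursively by $p_i=x_i(y_i+p_jp_k)$ for $\{i,j,k\}=\{1,2,3\}$.
Define\footnote{This is a formal instance of Hopf's formula \cite{Hopf} for
solutions of Hamilton--Jacobi equations.}
\[
f=s+\sum_{i=1}^3\Big(y_ip_i-\frac{p_i^2}{2x_i}\Big)+p_1p_2p_3\,.
\]
The equations for $p$ say that the right side is stationary in $p$. Since
$\partial_t(1/x_i)=1$,
\[
f_i=p_i\,,\qquad f_s=1\,,\qquad f_t=-\tfrac12(p_1^2+p_2^2+p_3^2)\,.
\]
Hence $f_\mu f_\mu=0$. Differentiating, we obtain for all indices $h,k,l$
\begin{equation}\label{eik}
\begin{gathered}
f_\mu f_\mu=0\,,\qquad f_\mu f_{\mu h}=0\,,\qquad
f_\mu f_{\mu hk}=-f_{\mu h}f_{\mu k}\,,\\
f_\mu f_{\mu hkl}=-f_{\mu h}f_{\mu kl}-f_{\mu k}f_{\mu hl}-f_{\mu l}f_{\mu hk}\,.
\end{gathered}
\end{equation}
Solving for $p_i=f_i$ up to order $3$ yields
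\begin{equation}\label{taylor}
f=s+\frac12\sum_ix_iy_i^2
+x_1x_2x_3\Big(y_1y_2y_3+\frac12\sum_{i<j}x_ix_jy_i^2y_j^2\Big)+O(y^5)\,.
\end{equation}
By construction, $f$ is invariant under the group $V_4$ which changes the signs
of an even number of the $y_i$.

\subsection{Weights of graphs}

Let $G$ be a connected graph with at least three vertices, whose legs (if any)
are ignored. Put an index on each half of each edge. Place $f_{h_1\cdots h_m}$
at a vertex with indices $h_1,\dots,h_m$, contract along the edges, and set
$y=0$. The result is the \emph{weight}
\[
\WW(G)\in\Q[x_1,x_2,x_3]\,.
\]
A \emph{leaf} is a vertex with $m=1$. An edge is \emph{inner} if neither end is
a leaf.

\begin{lem}\label{lem:rules}
Weights obey the following rules.
\begin{enumerate}[\upshape(i)]
\item A leaf acts as $\partial_t$ on the tensor at the adjacent vertex. On an
inner edge, only the indices $1,2,3$ contribute.
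\item If an inner edge is separating, then $\WW(G)=0$.
\item The weights of the graphs obtained by attaching a new leaf to a vertex of
$G$ sum to $\partial_t\WW(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
At $y=0$, the only nonzero first derivative of $f$ is $f_s=1$. Every higher
derivative containing the index $s$ vanishes. These facts prove (i), and (iii)
follows by the Leibniz rule. For (ii), contract everything on one side of the
edge. We obtain a $V_4$-invariant vector $(X_1,X_2,X_3)$, which must be zero.
\end{proof}

Let $\alpha_1,\alpha_2,\alpha_3\in\C$ be the roots of $z^3+19z-19$. The
coefficients are chosen for the sake of Getzler's relation. The power sums
$P_m=\sum_i\alpha_i^m$ satisfy $P_m=19(P_{m-3}-P_{m-2})$, so
\begin{equation}\label{powers}
\begin{gathered}
P_1=0\,,\qquad P_2=-2\cdot19\,,\qquad P_3=3\cdot19\,,\qquad P_4=2\cdot19^2\,,\\
P_6=-35\cdot19^2\,,\qquad P_9=-168\cdot19^3\,.
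\end{gathered}
\end{equation}
Define a linear map $\LL:\Q[x_1,x_2,x_3]\to\C$ by
\[
\LL(x_1^{a+1}x_2^{b+1}x_3^{c+1})=\frac{\alpha_1^a\alpha_2^b\alpha_3^c}{a!\,b!\,c!}
\qquad(a,b,c\geq0)
\]
and by zero on all other monomials. Checking on monomials, we find
\begin{equation}\label{exact}
\LL\circ\partial_t=-(\alpha_1+\alpha_2+\alpha_3)\,\LL=0\,.
\end{equation}

\subsection{The functional}

Let $\Gamma$ be a stable graph for $\Mbar_{2,14}$ with $9$ edges. If all
vertices have genus $0$, there are $8$ of them. Let $e_i\in\Q^8$ be the basis
vector of the vertex carrying the marking $i$, let $\mathbf 1=(1,\dots,1)$, and
let
\[
\varepsilon(\Gamma)=\det(\mathbf 1,e_1,\dots,e_7)\cdot
\det(\mathbf 1,e_8,\dots,e_{14})\,.
\]
The product is independent of the ordering of the vertices. It is alternating
in the markings of each color, and it vanishes if two legs of the same color
share a vertex.

\begin{definition}
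Let $\Phi([\Gamma])=\varepsilon(\Gamma)\cdot\LL(\WW(\Gamma))$ if all vertices
of $\Gamma$ have genus $0$, and let $\Phi([\Gamma])=0$ otherwise.
\end{definition}

\begin{prop}\label{prop:value}
We have $\Phi(\QQQ)=-\frac{7}{36}\cdot19^3$.
\end{prop}

\begin{proof}
We have $\Phi\circ\AAA=\Phi$ and $\varepsilon(\Theta_{abc})=1$. By
\eqref{taylor}, each bead contributes $x_i\delta_{ij}$. Each junction
contributes $x_1x_2x_3$ if its three indices are distinct, and $0$ otherwise.
Summing over the six permutations $(i,j,k)$ of $(1,2,3)$,
\[
\WW(\Theta_{abc})=\sum x_i^{a+1}x_j^{b+1}x_k^{c+1}\,,\qquad
\Phi([\Theta_{abc}])=\frac{1}{a!\,b!\,c!}\sum\alpha_i^a\alpha_j^b\alpha_k^c\,.
\]
Since $\alpha_1\alpha_2\alpha_3=19$, the last sum for
$abc=135,\,144,\,225,\,234,\,333$ is respectively
\[
19(P_2P_4-P_6)\,,\quad 19(P_3^2-P_6)\,,\quad 2\cdot19^2P_3\,,\quad
-19^2P_3\,,\quad 6\cdot19^3\,.
\]
By \eqref{powers},
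\[
\frac{\Phi(\QQQ)}{19^3}=-\frac{41}{720}-\frac{44}{576}-\frac{6}{480}
-\frac{2\cdot3}{288}-\frac{6}{216}=-\frac{7}{36}\,.\qedhere
\]
\end{proof}

\section{Relations in genus \texorpdfstring{$0$ and $1$}{0 and 1}}\label{sec:low}

\subsection{Splitting a vertex}\label{sec:split}

Getzler's relation \cite{Getzler} on $\Mbar_{1,4}$ is
\[
12\delta_{2,2}-4\delta_{2,3}-2\delta_{2,4}+6\delta_{3,4}
+\delta_{0,3}+\delta_{0,4}-2\delta_\beta=0\,.
\]
Each term is a sum over a $\Sigma_4$-orbit of graphs. The graphs in the first
four terms have a vertex of genus $1$ and do not contribute to $\Phi$. The
others have two vertices of genus $0$:
\begin{itemize}
\item In $\delta_{0,m}$, a vertex with $m$ markings is joined by an edge to a
vertex with a loop and $4-m$ markings. There are four graphs for $m=3$ and one
for $m=4$.
\item In $\delta_\beta$, two vertices with two markings each are joined by two
edges. There are three graphs.
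\end{itemize}
All eight graphs have the automorphism factor $\frac12$, which we drop.

Insert a WDVV or Getzler relation at a vertex $u$ of a stable graph $\Gamma_0$
to obtain an element of $\St^9_{2,14}$. To calculate $\Phi$, we may assume that
the other vertices have genus $0$. There are then six of them, and every
contributing term replaces $u$ by two vertices $u',u''$.

If $\varepsilon$ is nonzero on some term, the seven red legs lie on distinct
vertices. So $u$ carries either one red leg, or two which must be separated.
Exactly two distributions of the red legs of $u$ give a nonzero determinant.
They differ by exchanging the rows $u'$ and $u''$, so the determinants are
opposite. The same holds for the blue legs.

If one color is absent from the four chosen half-edges, the terms therefore
cancel in pairs. Otherwise, fix a red leg $\rho$ and a blue leg $\beta$ among
the four. Their positions determine those of the other colored legs. Up to a
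factor common to all terms,
\begin{equation}\label{sign}
\varepsilon=
\begin{cases}
+1&\text{if $\rho$ and $\beta$ are on the same vertex,}\\
-1&\text{otherwise.}
\end{cases}
\end{equation}
Each graph of the relation gives a tensor, obtained by contracting two
derivatives of $f$, with a free index for each uncolored chosen half-edge. By
the Leibniz rule, summing over the distributions of the remaining uncolored
half-edges of $u$ differentiates this tensor along their indices.

\begin{prop}\label{prop:wdvv}
The functional $\Phi$ vanishes on all insertions of the WDVV relations.
\end{prop}

\begin{proof}
Suppose the chosen half-edges are $\rho,\beta,h,k$ with $h,k$ uncolored. With
the signs \eqref{sign}, the three boundary points of $\Mbar_{0,4}$ give the
tensors
\[
f_\mu f_{\mu hk}\,,\qquad-f_{\mu h}f_{\mu k}\,,\qquad-f_{\mu k}f_{\mu h}\,,
\]
which are equal by \eqref{eik}. Suppose at least three chosen half-edges are
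colored. Then each boundary point either puts two legs of one color together,
or gives $\pm f_\mu f_{\mu h}$ or $\pm f_\mu f_\mu$. All these contributions
vanish.
\end{proof}

\subsection{Getzler's relation}

\begin{prop}\label{prop:getzler}
The functional $\Phi$ vanishes on all insertions of Getzler's relation.
\end{prop}

\begin{proof}
The relation is $\Sigma_4$-invariant, so $\Phi$ vanishes if two of the chosen
half-edges are legs of the same color. By Section \ref{sec:split}, we may
assume they are $\rho,\beta,h,k$ with $h,k$ uncolored. With the signs
\eqref{sign}, the tensor of $\delta_{0,3}+\delta_{0,4}-2\delta_\beta$ is
\[
K_{hk}=f_{h\mu}f_{k\mu\nu\nu}+f_{k\mu}f_{h\mu\nu\nu}-f_{hk\mu}f_{\mu\nu\nu}
-2f_{hk\mu\nu}f_{\mu\nu}+4f_{h\mu\nu}f_{k\mu\nu}\,.
\]
The third coefficient is $-2$ from $\delta_{0,3}$ plus $1$ from $\delta_{0,4}$.
Let $\WW'$ be the weight of $\Gamma_0$ with the appropriate derivative of
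$K_{hk}$ placed at $u$. We must prove $\LL(\WW')=0$.

\vspace{5pt}
\noindent\emph{Step 1: $f_\tau K_{\tau k}=0$.} Let
\[
I=f_{k\tau}f_{\tau\mu}f_{\mu\nu\nu}\,,\qquad
J=f_{k\tau}f_{\tau\mu\nu}f_{\mu\nu}\,,\qquad
M=f_{k\mu\nu}f_{\mu\tau}f_{\tau\nu}\,.
\]
By \eqref{eik}, the five terms of $f_\tau K_{\tau k}$ are $0$, $-I-2J$, $I$,
$2J+4M$, and $-4M$. Their sum is zero. Since $K_{sk}=0$, the identity reads
$K_{tk}=-\sum_{i=1}^3p_iK_{ik}$. As $K$ is symmetric and $p_i=x_iy_i+O(y^2)$,
we obtain at $y=0$
\begin{equation}\label{Kt}
\partial_iK_{ti}=-x_iK_{ii}\,,\qquad\partial_i^2K_{tt}=2x_i^2K_{ii}
\qquad(i=1,2,3)\,.
\end{equation}

\noindent\emph{Step 2: reduction to a single graph.} The tensor $K$ is
$V_4$-equivariant, is independent of $s$, and has no $s$-components. Hence
parts (i) and (ii) of Lemma \ref{lem:rules} apply to $\WW'$. The graph
$\Gamma_0$ has exactly one cycle, and $u$ is not a leaf. So $\WW'=0$ unless
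$\Gamma_0$ consists of a cycle through $u$ with leaves attached.

A vertex of the cycle other than $u$, with $l$ leaves, contributes
$\partial_t^lx_i\cdot\delta_{ij}=(-1)^l\,l!\,x_i^{l+1}\delta_{ij}$. All edges
of the cycle thus carry the same index $i$. Let $e\in\{0,1,2\}$ be the number
of the half-edges $h,k$ which lead to leaves, and let $m$ be the number of
other leaves at $u$. The vertex $u$ contributes $\partial_t^m$ applied to
$K_{ii}$, $\partial_iK_{ti}$, or $\partial_i^2K_{tt}$, according to $e$. By
\eqref{Kt}, $\WW'$ is a constant multiple of
\[
\sum_{i=1}^3x_i^{6-m-e}\,\partial_t^m\big(x_i^eK_{ii}\big)\Big|_{y=0}\,.
\]
By \eqref{exact}, we can integrate by parts under $\LL$. Therefore $\LL(\WW')$
is a multiple of $\sum_i\LL(x_i^6K_{ii}|_{y=0})$.

\vspace{5pt}
\noindent\emph{Step 3: evaluation.} By \eqref{taylor}, we have at $y=0$
\begin{align*}
K_{11}&=2(x_1-x_2)f_{1122}+2(x_1-x_3)f_{1133}+8f_{123}^2\\
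&=4x_1^2x_2x_3\,\big(x_1x_2+x_1x_3-x_2^2-x_3^2+2x_2x_3\big)\,.
\end{align*}
Using $\alpha_2+\alpha_3=-\alpha_1$ and $\alpha_1\alpha_2\alpha_3=19$,
\[
\frac14\LL(x_1^6K_{11})=\frac{\alpha_1^8(\alpha_2+\alpha_3)}{8!}
-\frac{\alpha_1^7(\alpha_2^2+\alpha_3^2)}{2\cdot7!}
+\frac{2\alpha_1^7\alpha_2\alpha_3}{7!}
=\frac{24\cdot19\,\alpha_1^6-5\alpha_1^9}{8!}\,.
\]
The other two indices are symmetric. By \eqref{powers}, the numerators sum to
\[
24\cdot19\,P_6-5P_9=(-840+840)\cdot19^3=0\,.\qedhere
\]
\end{proof}

\subsection{Extension to the strata algebra}

Let $\NN_n\subset\St^*_{2,n}$ be the span of
\begin{enumerate}[(a)]
\item the decorated strata with a vertex of genus $2$,
\item the classes $\xi_{\Gamma*}(\bigotimes_u\gamma_u)$ in which $\gamma_u$ is
a cohomological relation for some vertex $u$ of genus at most $1$.
\end{enumerate}
We call the elements of $\NN_n$ \emph{negligible}. Forgetful pullbacks and the
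attachment of rational tails preserve negligible classes. By (I), the quotient
$\St^*_{2,n}/\NN_n$ is spanned by undecorated strata.

We extend $\Phi$ by zero on the strata of type (a). For any other decorated
stratum, we express the decoration of each vertex in cohomology as a
combination of undecorated strata, glue, and apply $\Phi$. By (I) and
Propositions \ref{prop:wdvv} and \ref{prop:getzler}, the result depends only on
the cohomology classes at the vertices. We obtain a functional
\[
\Phi:\St^9_{2,14}\to\C
\]
which is alternating in each color and vanishes on all negligible classes.

\section{The \texorpdfstring{$3$}{3}-spin relations in genus
\texorpdfstring{$2$}{2}}\label{sec:spin}

\subsection{\texorpdfstring{$3$}{3}-spin relations}

We recall the definition from \cite[Section 2.2]{Pix}. Let
$\sigma=(\sigma_1,\dots,\sigma_l)$ be a partition and $a=(a_1,\dots,a_n)$ a
vector of nonnegative integers. We require that no $\sigma_j$ or $a_i$ is $2$
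mod $3$, and\footnote{There is also a parity condition on the difference of the
two sides of \eqref{ineq}. The difference is the same for all the relations in
Lemma \ref{lem:unit}, so the condition plays no role for us.}
\begin{equation}\label{ineq}
3d\geq g+1+|\sigma|+\sum_ia_i\,.
\end{equation}
These data determine a class $\RR^d_{g,n}(\sigma;a)\in\St^d_{g,n}$. Permuting
the markings permutes the $a_i$. The space $\Spin^*_{g,n}$ is spanned by the
classes $\xi_{\Gamma*}(\bigotimes_u\gamma_u)$ in which one $\gamma_u$ is of the
form $\RR$. The graph $\Gamma$ may be trivial.

We need one property of these classes: a marking with $a_i=0$ can be removed.
It is a form of the unit axiom for the cohomological field theory of
\cite{PPZ}, compare also \cite[Proposition 2]{Pix}. We include the verification
for completeness.

\begin{lem}\label{lem:unit}
Let $\pi$ forget the marking $n+1$, and let $\xi_i$ attach a rational tail with
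markings $i$ and $n+1$. Modulo $\NN_{n+1}$,
\begin{align*}
\RR^d_{2,n+1}(\sigma;a,0)\equiv\pi^*\RR^d_{2,n}(\sigma;a)
&+\sum_{j=1}^l\RR^d_{2,n+1}(\sigma\smallsetminus\sigma_j;a,\sigma_j)\\
&+\sum_{i\,:\,a_i\geq3}\xi_{i*}\RR^{d-1}_{2,n}(\sigma;a_1,\dots,a_i-3,\dots,a_n)\,.
\end{align*}
\end{lem}

\begin{proof}
Let $A(z)=1+\cdots$ and $B(z)=-1+\cdots$ be the Faber--Zagier series. For a
variable $\zeta$ with $\zeta^2=1$, let
\[
C_{3i}(z,\zeta)=z^iA(\zeta z)\,,\qquad C_{3i+1}(z,\zeta)=\zeta z^iB(\zeta z)\,,
\qquad U=C_0-\sum_jq_jC_{\sigma_j}\,.
\]
Pixton's formula is a sum over stable graphs weighted by
$2^{-h_1(\Gamma)}/|\mathrm{Aut}(\Gamma)|$, with one variable $\zeta$ for each
vertex. A vertex has the factor
$\exp\big(-\sum_e\kappa_e\,[z^e]\log U(z,\zeta)\big)$, which is the exponential
form of the sum over permutations in \cite{Pix}. The leg $i$ has the factor
$C_{a_i}(\psi_i,\zeta)$, and an edge has the factor
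\[
E(\psi,\zeta;\psi',\zeta')=
\frac{C_0(\psi,\zeta)C_1(\psi',\zeta')+C_1(\psi,\zeta)C_0(\psi',\zeta')
+\zeta+\zeta'}{\psi+\psi'}\,.
\]
The class $\RR^d_{g,n}(\sigma;a)$ is the degree $d$ part of the coefficient of
$q_1\cdots q_l\prod_u\zeta_u^{g(u)+1}$. Terms whose degree at a vertex exceeds
the dimension may be kept or discarded at will, since they and their formal
pullbacks are negligible.

We compare $\pi^*\RR^d_{2,n}(\sigma;a)$ with
\[
\RR'=\RR^d_{2,n+1}(\sigma;a,0)
-\sum_j\RR^d_{2,n+1}(\sigma\smallsetminus\sigma_j;a,\sigma_j)\,,
\]
which is the graph sum with the factor $U(\psi_{n+1},\zeta)$ at the new leg.
The pullback has two kinds of terms. In the first, the new leg is placed at an
existing vertex, where $\kappa_e$ becomes $\kappa_e-\psi_{n+1}^e$. The vertex
factor is multiplied by $U(\psi_{n+1},\zeta)$, in agreement with $\RR'$.

In the second, the new leg lies on a new trivalent rational vertex inserted at
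a half-edge. The factor $F(\psi)$ of that half-edge becomes
$\delta F=(F(0)-F(\psi))/\psi$. In $\RR'$, let $\eta$ be the variable of the
new vertex. Since $\kappa_0=1$ there, the vertex factor cancels $U(0,\eta)$.
From $E(\psi,\zeta;0,\eta)=\eta\,\delta C_0-\delta C_1$, we find
\begin{align*}
[\eta]\ E(\psi,\zeta;0,\eta)\,E(\psi',\zeta';0,\eta)
&=-\delta C_0\,\delta'C_1-\delta C_1\,\delta'C_0=(\delta+\delta')E\,,\\
[\eta]\ E(\psi,\zeta;0,\eta)\,C_{a_i}(0,\eta)&=\delta C_{a_i}\qquad(a_i=0,1)\,,
\end{align*}
where $\delta'$ refers to the primed variables. So the terms agree for all
edges and for the legs with $a_i\leq1$. For $a_i\geq3$, the term of $\RR'$ is
zero, while $\delta C_{a_i}=-C_{a_i-3}$. The discrepancy is the last sum of the
Lemma.
\end{proof}

\subsection{\texorpdfstring{$\QQQ$}{Q} is not a
\texorpdfstring{$3$}{3}-spin relation}

Let $T$ be a stable graph for $\Mbar_{2,14}$ with $9-d$ edges and a vertex $u$
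of genus $2$ and valence $n$. The \emph{tail vertices} are the other $9-d$
vertices, all of genus $0$. Placing a class at $u$, gluing, and applying $\Phi$
defines
\[
\Phi_T:\St^d_{2,n}\to\C\,,
\]
which vanishes on negligible classes.

\begin{lem}\label{lem:tails}
Suppose $\Phi_T\neq0$.
\begin{enumerate}[\upshape(i)]
\item Every tail vertex is a leaf with exactly one red leg and one blue leg.
\item If $\pi$ forgets any one of the $n$ half-edges at $u$, then
$\Phi_T\circ\pi^*=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo negligible classes, we need only place undecorated strata at $u$, and
only those with all vertices of genus $0$ contribute. The edges of $T$ are
separating, so the tail vertices are leaves by Lemma \ref{lem:rules}(ii). A
leaf has at least two legs by stability, and at most one of each color if
$\varepsilon\neq0$. We have proven (i).

For (ii), recall that $\pi^*[\Gamma']$ is the sum over all ways of attaching
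the forgotten half-edge to a vertex of $\Gamma'$.

Suppose the half-edge is a colored leg $i$. All terms then have the same weight
$\WW$. We may extend the sum to the tail vertices, since these already carry a
leg of the same color and contribute $\varepsilon=0$. The sum over all eight
vertices replaces the column $e_i$ by $\mathbf 1$, so the determinant vanishes.

Suppose the half-edge leads to a leaf. All terms then have the same sign
$\varepsilon$. We may extend the sum to the other tail vertices, which
contribute zero by Lemma \ref{lem:rules}(ii). By Lemma \ref{lem:rules}(iii),
the total weight lies in the image of $\partial_t$, so it is killed by $\LL$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:phi} and \ref{thm:not}]
By Proposition \ref{prop:value}, it remains to show that $\Phi$ vanishes on the
generators of $\Spin^9_{2,14}$. If the class $\RR$ is at a vertex of genus at
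most $1$, the generator is negligible by (III). If $\RR$ is at a vertex of
genus $2$, we may replace the classes at the other vertices by undecorated
strata. We must therefore prove
\begin{equation}\label{goal}
\Phi_T\big(\RR^d_{2,n}(\sigma;a)\big)=0
\end{equation}
for every $T$. We use induction on $n$ and, for fixed $n$, on the length of
$\sigma$. We may assume $\Phi_T\neq0$.

If some $a_i=0$, we apply Lemma \ref{lem:unit}. The pullback term contributes
zero by Lemma \ref{lem:tails}(ii). The other terms have a shorter partition or
a genus $2$ vertex of smaller valence, and contribute zero by induction.

Suppose all $a_i\geq1$, and let $m=d-2$. By Lemma \ref{lem:tails}(i), the
vertex $u$ carries $7-m$ edges, $m$ red legs, and $m$ blue legs. If two legs of
the same color have equal $a_i$, then $\RR^d_{2,n}(\sigma;a)$ is invariant
under their transposition, and \eqref{goal} holds because $\Phi$ is
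alternating. Otherwise,
\[
\sum_ia_i\ \geq\ (7-m)+2(1+\dots+m)\ =\ m^2+7\ >\ 3m+3\ =\ 3d-3\,,
\]
which contradicts \eqref{ineq}.
\end{proof}

\end{document}
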